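\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Minimax trend estimation for L\'evy-driven fields]{Minimax trend estimation for densely sampled L\'evy-driven random fields on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how accurately a spatial trend can be estimated from $n$ noisy observations at irregularly spaced sites in a region of volume $A_n\ll n$, when the errors form a L\'evy-driven moving average random field. Existing rates for this problem depend on $A_n$ alone. We show that the minimax uniform rate is instead Stone's rate for an explicit effective sample size $N_n$, which is computed from the kernel and the small jumps of the driving noise. It is of order $A_n$ if and only if this noise has a Gaussian part, and it can be as large as $n$. For the usual pure-jump models, all linear estimators, including series estimators and kriging, lose a power of $n$. We also identify a second regime, in which the rate saturates because of sources outside the region. Finally, for symmetric errors, we construct honest confidence surfaces and an estimator that attain the optimal rate without knowledge of the L\'evy measure or of the parameters of the kernel. A completely unknown kernel costs at most a logarithmic factor. Only two moments are required.
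\end{abstract}

\maketitle

\section{Introduction}

Environmental and economic variables are often recorded at many sites within one correlation range. Mixed increasing domain asymptotics describe this situation: the volume $A_n$ of the sampling region grows, and the number $n$ of sites grows faster (Lahiri, 2003). A basic question is what the additional sites contribute to the estimation of a trend. For averages the answer is well known. Their variance is of order $1/A_n$, however dense the sites are (Lahiri, 1996, 2003).

The goal of this paper is to answer the question for arbitrary estimators. We work with the spatial trend regression model of Kurisu and Matsuda (2024a, 2024b) and with their main class of examples, L\'evy-driven moving average (MA) random fields. This class contains the CARMA fields of Brockwell and Matsuda (2017) and the non-Gaussian Mat\'ern fields of Bolin (2014). For an $r$-smooth trend, Kurisu and Matsuda (2024b) show that spline and wavelet ridge estimators converge uniformly at the rate $(\log n/A_n)^{r/(2r+d)}$. When $A_n\asymp n$, this is the optimal rate of Stone (1982). When $A_n\ll n$, they attribute the appearance of $A_n$ to the spatial correlation of the errors, and optimality is left open. We show that, for pure-jump noise, the appearance of $A_n$ is due to the linearity of the estimator.

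Most of the theory of regression with dependent errors concerns linear estimators or Gaussian errors; see Hall and Hart (1990), Johnstone and Silverman (1997), and Lahiri and Zhu (2006). Konev and Pergamenshchikov (2012) allow L\'evy-driven errors in continuous time, but their risk is a worst case over noise laws, and their rate is the Gaussian one. For parametric models of processes observed at high frequency without measurement error, it is known that a drift can be estimated faster under stable noise than under Brownian noise (A\"it-Sahalia and Jacod, 2008; Masuda, 2010; Cl\'ement and Gloter, 2015). These results are the closest to ours. They rest on independent increments or Markov transitions, and a random field observed with error at scattered sites has neither. To our knowledge, the minimax rate in our setting was not known for any pure-jump field.

Our contributions are as follows. First, we introduce an effective sample size $N_n$ and show that the minimax uniform rate is $(\log n/N_n)^{r/(2r+d)}$ (Theorem \ref{thm:minimax}). Suppose that the Fourier transform of the kernel decays like $|\omega|^{-\gamma}$, and that the noise is of pure-jump type with L\'evy density of order $|x|^{-1-\beta}$ near zero, $0<\beta<2$. Then
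\begin{equation}\label{eq:kappa}
N_n\asymp A_n^{1-\kappa}n^{\kappa},\qquad \kappa=\frac{d(2-\beta)}{d(2-\beta)+2\gamma\beta}.
\end{equation}
For compound Poisson noise, $N_n\asymp n$, as if the data were independent. The theorem covers all L\'evy measures with a unimodal density, and its lower bound holds even when the law of the errors is known. The proof hides a change of trend in small changes of the sizes of existing jumps. Perturbing jump sizes is a familiar device in the Malliavin calculus for jump processes (Bismut, 1983). Here the perturbation must also match the local moments of the trend on a random partition.

Second, we show where the gain stops. When the sampling is so dense that the optimal bandwidth falls to the correlation range, the rate becomes $A_n^{-r/d}$ up to logarithms. This holds for $r\ge\gamma$ and includes all $\beta\in[0,2)$.

Third, we construct a confidence set that is valid for a wide class of symmetric error fields and has the optimal diameter for each L\'evy-driven field covered by the lower bound (Theorem \ref{thm:band}). It is obtained by inverting bounded odd tests at all scales, in the spirit of Davies and Kovac (2001) and D\"umbgen and Johns (2004). The use of symmetry to adapt to an unknown noise law is in the spirit of Compton and Valiant (2025), who treat independent data. Recovering the driving noise by an inverse filter is also a known idea (Brockwell and Schlemm, 2013; Unser and Tafti, 2014). The point of our construction is that every filter gives a valid test, while the correct filter gives an optimal one. Hence the kernel never has to be estimated.

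Section \ref{sec:main} presents the model and the results, Section \ref{sec:ex} gives examples, and Section \ref{sec:conc} lists the questions that remain open. Proofs are in Appendix \ref{app:proofs} and auxiliary lemmas are in Appendix \ref{app:lemmas}.

\subsection{Notation}
For a vector $x$, $|x|$ and $|x|_\infty$ are the Euclidean and maximum norms. For a set, $|\cdot|$ is the Lebesgue measure or, if the set is finite, the cardinality. For a multi-index $j$, $|j|$ is its order. We write $\F f(\omega)=\int e^{-\mathrm i\omega\cdot x}f(x)dx$, and $\mathcal P_k$ denotes the polynomials of degree at most $k$. Let $R_0=[-1/2,1/2]^d$. The H\"older ball $\mathcal H^r(B)$ consists of the functions $m$ on $R_0$ such that, for all $|j|<r$,
\[
\|D^jm\|_\infty\le B,\qquad |D^jm(z)-D^jm(z')|\le B|z-z'|_\infty^{\min\{1,\,r-|j|\}} .
\]
These balls are compact in $C(R_0)$ and decrease in $r$. Constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, do not depend on $n$ or on the trend. All statements are for sufficiently large $n$. A sequence is \emph{negligible} if it is $O(n^{-K})$ for every $K$.

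\section{Minimax trend estimation}\label{sec:main}

We first describe the model (Sections \ref{ss:model}--\ref{ss:dep}) and define the effective sample size (Section \ref{ss:ess}). We then give the optimal rates (Section \ref{ss:rates}) and a procedure that attains them (Section \ref{ss:band}).

\subsection{Spatial trend regression model}\label{ss:model}
Let $R_n=L_nR_0$, $A_n=L_n^d$ and $\rho_n=n/A_n$. We observe sites $S_1,\dots,S_n\in R_n$ and
\begin{equation}\label{eq:model}
Y_i=m_0(S_i/L_n)+e(S_i)+\sigma_\varepsilon(S_i/L_n)\varepsilon_i,\qquad i=1,\dots,n,
\end{equation}
where $m_0$ is the trend, $e$ is a random field, and the last term is a measurement error. Kurisu and Matsuda (2024b) also multiply $e$ by a variance function. If that function is known, positive and $r$-smooth, dividing by it leads back to \eqref{eq:model}.

\subsection{Sampling design}

\begin{assumption}\label{as:design}\leavevmode
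\begin{itemize}
\item[(i)] $n^{a_0}\le A_n\le n^{1-a_0}$ for some $a_0>0$.
\item[(ii)] The $S_i$ are i.i.d.\ with density $A_n^{-1}g(\cdot/L_n)$. The functions $g$ and $\sigma_\varepsilon$ are bounded away from zero and infinity on $R_0$.
\item[(iii)] The $\varepsilon_i$ are i.i.d.\ with mean $0$ and variance $1$. The sites, the field $e$ and $\{\varepsilon_i\}$ are mutually independent.
\end{itemize}
\end{assumption}

Condition (i) is the mixed increasing domain case. Neither $g$ nor $\sigma_\varepsilon$ has to be smooth or known.

\subsection{Dependence structure}\label{ss:dep}
Let $\Lambda$ be a centered L\'evy random measure on $\R^d$ (Rajput and Rosi\'nski, 1989) with Gaussian variance $\sigma_0^2$ and L\'evy measure $\nu$, so that
\[
\log\E e^{\mathrm it\Lambda(D)}=|D|\Big\{-\frac{\sigma_0^2t^2}{2}+\int(e^{\mathrm itx}-1-\mathrm itx)\nu(dx)\Big\}.
\]
Fix $c_0,C_0>0$ and $\bar\gamma>d$. Let $\mathcal K^*$ be the set of real, continuous, integrable kernels $\theta$ with $\int\theta=1$ that have the following property. The transform $\F\theta$ extends holomorphically to $\{\omega+\mathrm i\omega':|\omega'|<c_0(1+|\omega|)\}$, and on this set
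\[
C_0^{-1}\le(1+|\omega|)^{\gamma}\,|\F\theta(\omega+\mathrm i\omega')|\le C_0
\]
for some $\gamma\in(d,\bar\gamma]$. We call $\gamma$ the order of $\theta$.

\begin{assumption}\label{as:field}
$e(x)=\int\theta(x-y)\Lambda(dy)$, where $\theta\in\mathcal K^*$ and $0<v:=\sigma_0^2+\int x^2\nu(dx)<\infty$.
\end{assumption}

The class $\mathcal K^*$ consists of Green functions of elliptic operators; examples are in Section \ref{sec:ex}. We call $\nu$ \emph{unimodal} if it has a density that is nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. The L\'evy measure of every self-decomposable law is unimodal.

\subsection{Effective sample size}\label{ss:ess}
Let $V(u)=\sigma_0^2+\int\min\{x^2,u^2\}\nu(dx)$. Define $h_n\in(0,1)$ and $u_n>0$ by
\begin{equation}\label{eq:hu}
h_n^{-d}=1+\frac{V(u_n)}{u_n^2},\qquad u_n^2=\frac{h_n^{d-2\gamma}}{\rho_n},
\end{equation}
and set
\begin{equation}\label{eq:N}
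N_n=nh_n^{2\gamma}=\frac{A_nh_n^d}{u_n^2}=\frac{A_n}{u_n^2+V(u_n)}.
\end{equation}
Eliminating $h_n$ gives $\rho_nu_n^2=(1+V(u_n)/u_n^2)^{2\gamma/d-1}$. Since $V(u)/u^2$ is continuous and nonincreasing, the solution is unique, and $u_n\to0$. Hence $A_n\lesssim N_n\le n$ and $N_n/A_n\to\sigma_0^{-2}\in(0,\infty]$.

The definition can be read as follows. The first equation in \eqref{eq:hu} says that $u_n$ is the typical mass which $\Lambda$ gives to a cell of side $h_n$. The second says that $u_n$ is also the error made in recovering this mass from the data. A trend of height $t$ adds $th_n^d$ to the mass, so each of the $A_n/h_n^d$ cells carries information $h_n^{2d}/u_n^2$ about $t$. Without a Gaussian part, the typical mass is much smaller than its standard deviation, and only a nonlinear estimator can exploit this.

\subsection{Optimal uniform rates}\label{ss:rates}
Define
\[
\mathfrak R_n=\inf_{\hat m}\sup_{m_0\in\mathcal H^r(B)}\big(\E\|\hat m-m_0\|_\infty^2\big)^{1/2},
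\]
where $\hat m$ may depend on everything in the model except $m_0$. Let
\[
\psi_n=\Big(\frac{\log n}{N_n}\Big)^{r/(2r+d)},\qquad \tau_n=(\log n)^{5r+1}(1+h_n^{r-\gamma})A_n^{-r/d}.
\]

\begin{theorem}\label{thm:minimax}
Let $r,B>0$. Suppose that Assumptions \ref{as:design} and \ref{as:field} hold and that $\varepsilon_1$ is standard normal.
\begin{itemize}
\item[(i)] $\mathfrak R_n\lesssim\psi_n+\tau_n$.
\item[(ii)] If $\sigma_0>0$, then $\mathfrak R_n\asymp\psi_n\asymp(\log n/A_n)^{r/(2r+d)}$.
\item[(iii)] If $\nu$ is unimodal and $\tau_n\le\psi_n$, then
\[
\mathfrak R_n\asymp\Big(\frac{\log n}{N_n}\Big)^{r/(2r+d)}.
\]
\item[(iv)] If $\liminf_{t\downarrow0}\nu(\{t\le|x|\le2t\})>0$, then $\mathfrak R_n\gtrsim A_n^{-r/d}$.
\end{itemize}
\end{theorem}

For $r\ge\gamma$, the condition $\tau_n\le\psi_n$ says that $N_n\le A_n^{1+2r/d}$, up to a power of $\log n$. If $r\ge\gamma$ and $\nu$ is unimodal and satisfies the condition in (iv), then the theorem determines the rate for every growth rate of $A_n$:
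\begin{equation}\label{eq:phase}
\mathfrak R_n\ \text{ is of order }\ \Big(\frac{\log n}{N_n}\Big)^{r/(2r+d)}+A_n^{-r/d},
\end{equation}
up to constants when $\tau_n\le\psi_n$ and up to a power of $\log n$ otherwise. For $r<\gamma$, part (iii) applies at least when $\rho_n\le A_n^{c}$ with $c=c(r,d)>0$, because $h_n^{-\gamma}\lesssim\rho_n^{1/2}$.

The next result shows that linear estimators do not share in the gain.

\begin{proposition}\label{prop:linear}
Under Assumptions \ref{as:design} and \ref{as:field}, every estimator $\hat m(0)=b_0+\sum_ib_iY_i$ whose coefficients depend only on the sites satisfies
\[
\sup_{m_0\in\mathcal H^r(B)}\E|\hat m(0)-m_0(0)|^2\gtrsim A_n^{-2r/(2r+d)}.
\]
\end{proposition}

This covers series, ridge and local polynomial estimators with deterministic tuning, as well as kriging with the true covariance.

\subsection{Adaptive estimation and confidence surfaces}\label{ss:band}
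The procedure has three stages: a local series fit, an inverse filter, and a family of tests. Let $T=(\log n)^2$ and $k=\lceil\bar\gamma\rceil$.

Divide $R_n$ into congruent cubes of side $\delta$, where $1\le\delta(\rho_n/T)^{1/d}\le2$. For $y\in\R^n$, let $\Pi y$ be the function on $R_n$ obtained by fitting, on each cube, a polynomial in $\mathcal P_k$ to the points $(S_i,y_i)$ by least squares. If the fit is not unique, take the one of minimal norm.

Fix a smooth $\phi\ge0$, supported in the interior of $R_0$, with $\int\phi=1$ and $\phi(0)>0$. Put $\phi_h=h^{-d}\phi(\cdot/h)$. For $\theta\in\mathcal K^*$, define the filter $\varphi_{\theta,h}$ by $\F\varphi_{\theta,h}(\omega)=\F\phi(h\omega)/\F\theta(-\omega)$. Then
\begin{equation}\label{eq:inverse}
\int\varphi_{\theta,h}(y-x)\theta(y-z)dy=\phi_h(z-x).
\end{equation}

Let $\mathcal B$ be the set of $b\in10T\Z^d$ with $b+[-5T,5T]^d\subset R_n$. A \emph{window} is a nonempty intersection of $\mathcal B$ with an axis-parallel box. There are at most $n^2$ windows. Let $X_b=b+(h\Z^d\cap[-T,T]^d)$ and $M=|X_b|\asymp(T/h)^d$. Define
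\[
Z_x(y)=\int_{[-T,T]^d}\varphi_{\theta,h}(t)\,(\Pi y)(x+t)dt,\qquad
G_b^{\theta,h,s}(y)=\tanh\Big(\frac1{\sqrt M}\sum_{x\in X_b}\tanh\frac{Z_x(y)}{s}\Big).
\]
The statistic $G_b^{\theta,h,s}$ is bounded, odd in $y$, and increasing in each $Z_x$.

The user chooses a class $\mathcal K\subset\mathcal K^*$ of candidate kernels. Let $e^{H_n}$ be the smallest size of an $n^{-\bar\gamma-7}$-net of $\mathcal K$ for the distance
\[
\mathrm d(\theta,\theta')=\sup_{\omega\in\R^d}(1+|\omega|)^{-\bar\gamma-1}\,|1/\F\theta(\omega)-1/\F\theta'(\omega)|,
\]
and let $\lambda_n=H_n+4\log n$. For a bounded finite-dimensional family that is Lipschitz for $\mathrm d$, we have $\lambda_n\asymp\log n$. Even for $\mathcal K=\mathcal K^*$, we have $\lambda_n\lesssim(\log n)^{d+2}$ (Lemma \ref{lem:entropy}).

Write $Y-m$ for the vector of residuals $Y_i-m(S_i/L_n)$. Our confidence set is
\[
\mathcal C_n=\Big\{m\in C(R_0):\ \Big|\sum_{b\in W}G_b^{\theta,h,s}(Y-m)\Big|\le\sqrt{2\lambda_n|W|}+1\ \text{ for all }W,\theta,h,s\Big\}.
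\]
Here $W$ ranges over the windows, $\theta$ over $\mathcal K$, and $h\in[n^{-1/d},1]$ and $s\in[1/n,n]$ over the integer powers of $2$. The sets $\mathcal C_n\cap\mathcal H^{r'}(B)$, $r'>0$, are compact and nested. Let $\hat m$ be a measurable selection from the intersection of those that are nonempty, and let $\hat m=0$ if all are empty. This estimator does not use $r$, $\sigma_0$ or $\nu$.

Coverage holds under the following condition, which does not require a L\'evy-driven field.

\begin{assumption}\label{as:sym}
The law of $\varepsilon_1$ is symmetric and $\sup_{x\in R_n}\E e(x)^2\lesssim1$. There is a field $e'=e_n'$, with $(e,e')$ independent of the sites and of $\{\varepsilon_i\}$, such that
\begin{itemize}
\item[(i)] $\sup_{x\in R_n}\E|e(x)-e'(x)|^2$ is negligible;
\item[(ii)] the restrictions of $e'$ to the cubes $b+[-3T,3T]^d$, $b\in\mathcal B$, are independent, and each has the same law as its negative.
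\end{itemize}
\end{assumption}

If $\nu$ is symmetric and $v<\infty$, then (i) and (ii) hold for every exponentially decaying kernel, with
\begin{equation}\label{eq:trunc}
e'(x)=\int_{|x-y|_\infty\le T}\theta(x-y)\Lambda(dy).
\end{equation}
They still hold when $e$ is multiplied by an unknown bounded function.

\begin{theorem}\label{thm:band}
Suppose that Assumption \ref{as:design} holds.
\begin{itemize}
\item[(i)] Under Assumption \ref{as:sym}, $\Prob(m_0\in\mathcal C_n)\ge1-1/n$ for every continuous $m_0$.
\item[(ii)] Suppose that Assumption \ref{as:field} holds with $\theta\in\mathcal K$, that $\nu$ and the law of $\varepsilon_1$ are symmetric, and that $m_0\in\mathcal H^r(B)$. Then, with probability at least $1-2/n$, we have $m_0\in\mathcal C_n$ and
\[
\sup_{m\in\mathcal C_n\cap\mathcal H^r(B)}\|m-m_0\|_\infty\le C\min\Big\{\Big(\frac{\lambda_n}{N_n}\Big)^{r/(2r+d)}+\tau_n,\ \Big(\frac{\lambda_n}{A_n}\Big)^{r/(2r+d)}\Big\}.
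\]
The same bound holds for $(\E\|\hat m-m_0\|_\infty^2)^{1/2}$.
\end{itemize}
\end{theorem}

The lower and upper envelopes of $\mathcal C_n\cap\mathcal H^r(B)$ are therefore simultaneous confidence surfaces on all of $R_0$. Their coverage does not depend on $\mathcal K$ being correctly specified. If $\mathcal K$ is a parametric family containing $\theta$, then in cases (ii) and (iii) of Theorem \ref{thm:minimax} their width and the risk of $\hat m$ are of the optimal order $\psi_n$. For $\mathcal K=\mathcal K^*$ the loss is at most a power of $\log n$.

Theorem \ref{thm:minimax} does not need symmetry, but adaptation needs some restriction of this kind. Suppose that $\nu([x_0,\infty))>0$ for some $x_0>0$, and multiply $\nu$ by $1+A_n^{-1/2}$ on $[x_0,\infty)$. The centering of $e$ then changes by a constant of order $A_n^{-1/2}$, which can be absorbed into the trend. The extra jumps in $2R_n$ produce a bounded $\chi^2$ divergence. Those outside $2R_n$ have a negligible effect on the data, which a Gaussian measurement error masks. Hence no estimator has error $o_p(A_n^{-1/2})$ under both laws.

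\section{Examples}\label{sec:ex}

\subsection{Kernels}
The Mat\'ern kernel, $\F\theta(\omega)=(1+\omega^\top\Gamma\omega)^{-\gamma/2}$ with $\Gamma$ positive definite and $\gamma>d$, belongs to $\mathcal K^*$ for suitable constants. Indeed, the real part of $1+(\omega+\mathrm i\omega')^\top\Gamma(\omega+\mathrm i\omega')$ is of order $(1+|\omega|)^2$ when $c_0$ is small. If $(\Gamma,\gamma)$ ranges over a compact set, then $\lambda_n\asymp\log n$.

The exponential kernel $e^{-r_1|x|}$, which is used in Proposition 3.1 of Kurisu and Matsuda (2024b), is a multiple of a Mat\'ern kernel with $\gamma=d+1$. An isotropic CARMA kernel is a finite linear combination of exponential kernels. After normalization it also satisfies our condition, provided that $\F\theta$ has no real zero.

\subsection{L\'evy measures}
Let $\sigma_0=0$, and let $\nu$ be unimodal with density of order $|x|^{-1-\beta}$ as $x\to0$, where $-1\le\beta<2$. This includes every non-Gaussian example in the proposition just cited, and those examples are symmetric. As $u\to0$, $V(u)/u^2$ is of order $u^{-\beta}$, $\log(1/u)$ or $1$, according as $\beta>0$, $\beta=0$ or $\beta<0$. Solving \eqref{eq:hu} gives the following table, with $\kappa$ as in \eqref{eq:kappa}.

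\begin{center}
\begin{tabular}{ll}
\hline
driving noise & order of $N_n$\\
\hline
nonzero Gaussian part & $A_n$\\
$0<\beta<2$ (tempered stable, normal inverse Gaussian) & $A_n^{1-\kappa}n^{\kappa}$\\
$\beta=0$ (variance gamma) & $n/(\log n)^{2\gamma/d}$\\
$\beta<0$ (compound Poisson) & $n$\\
\hline
\end{tabular}
\end{center}

In the last three rows, for $r\ge\gamma$, the risk of every linear estimator exceeds $\mathfrak R_n$ by a power of $n$. For $0\le\beta<2$, the full description \eqref{eq:phase} applies.

For instance, take $d=2$, the exponential kernel, $r=3$ and $A_n=n^{1/2}$. Ignoring logarithms, the best linear rate is $n^{-3/16}$. The minimax rate is $n^{-3/16}$ for Gaussian noise, $n^{-15/64}$ for normal inverse Gaussian noise ($\beta=1$), and $n^{-3/8}$ for variance gamma or compound Poisson noise. All these fields can have the same covariance function.

\section{Conclusion}\label{sec:conc}

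We have shown that the value of dense spatial sampling depends on the small jumps of the driving noise, which the covariance function does not reveal. The quantity $N_n$ gives the minimax rate, and one procedure attains this rate for an unknown symmetric noise law and an unknown kernel.

Several questions remain. When $\tau_n>\psi_n$, our bounds leave a logarithmic gap. In that range they need not match at all if $r<\gamma$ or if the condition in Theorem \ref{thm:minimax}(iv) fails, as it does for compound Poisson noise. For an unknown variance function multiplying $e$, we have proved coverage but not optimal width. Finally, $\mathcal C_n$ is not convex in general and its constants are conservative. We do not provide an efficient algorithm for computing it.

\appendix

\section{Proofs for Section \ref{sec:main}}\label{app:proofs}

We write $A,L,\rho,\lambda$ for $A_n,L_n,\rho_n,\lambda_n$, and $\sigma_i=\sigma_\varepsilon(S_i/L)$.

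\subsection{Proof of Theorem \ref{thm:band}(i)}
Condition on sites in the event $\mathcal D_n$ of Lemma \ref{lem:design}. Let $y=Y-m_0$ and $y_i'=e'(S_i)+\sigma_i\varepsilon_i$. By Chebyshev's inequality, with probability $1-O(n^{-3})$ we have $|y|_\infty\le n^2$ and $|y-y'|_\infty\le n^{-K}$, for any fixed $K$.

On $\mathcal D_n$ we have $\|\Pi y\|_\infty\le C|y|_\infty$. By Lemma \ref{lem:kernel}, $\|\varphi_{\theta,h}\|_1\le Ch^{-\bar\gamma}$. Hence every sum $\sum_{b\in W}G_b^{\theta,h,s}$ is Lipschitz for $|\cdot|_\infty$, with a constant at most $n^{C}$. For large $K$, replacing $y$ by $y'$ therefore changes each sum by $o(1)$.

Fourier inversion gives
\[
\|\varphi_{\theta,h}-\varphi_{\theta',h}\|_\infty\le Ch^{-d-\bar\gamma-1}\mathrm d(\theta,\theta')\le Cn^{\bar\gamma+2}\mathrm d(\theta,\theta').
\]
Replacing $\theta$ by the nearest point of the net thus changes each sum by at most
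\[
C|\mathcal B|\,(2T)^d\sqrt M s^{-1}|y|_\infty\,n^{-5}\le CT^{d/2}n^{-1/2}=o(1).
\]

The variable $G_b^{\theta,h,s}(y')$ depends only on the sites in $b+[-3T,3T]^d$. By Assumption \ref{as:sym}, these variables are independent over $b$, symmetric, and bounded by $1$. By Hoeffding's inequality, $|\sum_{b\in W}G_b^{\theta,h,s}(y')|>\sqrt{2\lambda|W|}$ has probability at most $2e^{-\lambda}$. There are $O(e^{H_n}n^2\log^2n)$ choices of $(W,h,s)$ and a net point. The total probability of failure is $O(n^{-2}\log^2n)$. \qed

\subsection{Proof of Theorem \ref{thm:band}(ii)}
Call a pair $(h,u)$, with $h\le1$ a power of $2$, \emph{admissible} if
\begin{equation}\label{eq:adm}
h^dV(u)\lesssim u^2\qquad\text{and}\qquad 1\lesssim I:=h^d/u^2\lesssim\rho h^{2\gamma}.
\end{equation}
The pair $(1,1)$ is admissible with $I=1$. By \eqref{eq:hu} and \eqref{eq:N}, the pair $(h,u_n)$ with $h_n/2<h\le h_n$ is admissible with $I\asymp N_n/A$. It therefore suffices to prove, for each admissible pair, the bound
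\begin{equation}\label{eq:target}
\bar\psi:=K_1\Big\{\Big(\frac{\lambda}{AI}\Big)^{r/(2r+d)}+(\log n)^{5r+1}(1+h^{r-\gamma})L^{-r}\Big\},
\end{equation}
where $K_1\ge1$ is a large constant.

Let $s$ be the power of $2$ in $[u/h^d,2u/h^d)$. By \eqref{eq:adm} and $\gamma>d$,
\begin{equation}\label{eq:scales}
h^{-d}\lesssim\rho^{1/2},\qquad \delta\le h,\qquad s^2\gtrsim\rho^{-1}h^{-d-2\gamma},\qquad M/s^2\asymp T^dI.
\end{equation}
Both $h$ and $s$ lie in the ranges used in $\mathcal C_n$. We use only the tests with this $(h,s)$ and the true kernel, and we write $\varphi=\varphi_{\theta,h}$. Condition on sites in $\mathcal D_n$, and define $y'$ as above, with $e'$ from \eqref{eq:trunc}. Steps 1 and 2 analyze the filtered noise $\xi_x=Z_x(y')$. Step 3 analyzes the filtered trend, and Step 4 combines the two.

\medskip
(Step 1) We decompose $\xi_x$. We have $Z_x(y)=\sum_iw_{x,i}y_i$. By Lemma \ref{lem:design},
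\[
|w_{x,i}|\le\frac{C}{\rho\delta^d}\int_{Q(i)}|\varphi(t-x)|dt,
\]
where $Q(i)$ is the $\delta$-cube containing $S_i$. Each $\delta$-cube contains at most $C\rho\delta^d$ sites, so Lemma \ref{lem:kernel} gives
\begin{equation}\label{eq:schur}
\sum_i|w_{x,i}|\le Ch^{-\gamma},\qquad \sum_{x\in X_b}|w_{x,i}|\le C\rho^{-1}h^{-d-\gamma}.
\end{equation}
Write $\xi_x=\zeta_x+\chi_x+\varrho_x$, where
\[
\zeta_x=\int\phi_h(z-x)\Lambda(dz),\qquad \chi_x=\sum_iw_{x,i}\sigma_i\varepsilon_i .
\]
The $\zeta_x$ are independent and symmetric. By \eqref{eq:schur} and \eqref{eq:scales}, $\E\chi_x^2\le C\rho^{-1}h^{-d-2\gamma}\le Cs^2$.

To bound $\varrho_x$, consider the signed measure
\[
\mu=\sum_iw_{x,i}\delta_{S_i}-\varphi(t-x)1\{|t-x|_\infty\le T\}dt,
\]
where $\delta_{S_i}$ is a point mass. Since $\Pi$ reproduces polynomials, the restriction of $\mu$ to each $\delta$-cube $Q$ annihilates $\mathcal P_k$. Moreover, $|\mu|(Q)^2\le C\delta^d\int_Q\varphi(t-x)^2dt$. By \eqref{eq:inverse}, $\varrho_x$ equals $\int\{\int\theta(t-z)\mu(dt)\}\Lambda(dz)$ plus two truncation errors, one from $\varphi$ and one from $e'$. Both have negligible second moments, because $\varphi$ and $\theta$ decay exponentially. Lemma \ref{lem:moments} bounds the variance of the main term by
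\[
C\delta^{2\gamma}\|\varphi\|_2^2\le C\delta^{2\gamma}h^{-d-2\gamma}\le C\rho\delta^{2\gamma}s^2 .
\]
Since $\delta^d\asymp T/\rho$, $M\lesssim T^d\rho^{1/2}$ and $2\gamma/d>2$, we obtain
\begin{equation}\label{eq:quad}
M\,\E\varrho_x^2/s^2\lesssim T^{d+2\gamma/d}\rho^{-1/2}\to0 .
\end{equation}

\medskip
(Step 2) For $t\ge0$, define
\[
F_b(t)=\tanh\Big(M^{-1/2}\sum_{x\in X_b}\tanh\frac{\xi_x+t}{s}\Big).
\]
We show that
\begin{equation}\label{eq:power}
\E F_b(t)\ge c\min\{1,\,t\sqrt{T^dI}\}.
\end{equation}
The main point is that, for a large constant $K$, the event
\[
\mathcal E_b=\Big\{\Big|M^{-1/2}\sum_{x\in X_b}\tanh(\xi_x/s)\Big|\le K,\quad |\{x\in X_b:|\xi_x|\le Ks\}|\ge M/K\Big\}
\]
has probability at least $1/2$.

Consider the first requirement. By \eqref{eq:quad}, deleting the $\varrho_x$ changes the normalized sum by $o(1)$ in $L^2$. What remains is a centered function of the independent variables $\zeta_x$ and $\varepsilon_i$, and it involves $O(\rho T^d)$ of the $\varepsilon_i$. By the Efron--Stein inequality, \eqref{eq:schur} and \eqref{eq:scales}, its variance is at most
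\[
2+\frac{C}{Ms^2}\sum_i\Big(\sum_{x\in X_b}|w_{x,i}|\Big)^2\le2+\frac{C\,T^d\rho^{-1}h^{-2d-2\gamma}}{Ms^2}\le C.
\]
So the first requirement holds with probability at least $3/4$ for large $K$.

Consider the second requirement. The cell $x+hR_0$ contains no jump of absolute size greater than $u$ with probability at least $\exp(-h^dV(u)/u^2)\ge c$. The remaining part of $\zeta_x$ is independent of these jumps and symmetric. Its variance is at most $\|\phi_h\|_2^2V(u)\le Cs^2$. Hence $\Prob(|\zeta_x|\le Cs)\ge2p_0$ for some constant $p_0>0$. The $\zeta_x$ are independent and $M\to\infty$, so with probability $1-o(1)$ at least $p_0M$ of them satisfy this bound. By Markov's inequality, with probability at least $7/8$, at most $p_0M/2$ indices have $|\chi_x+\varrho_x|>C's$, if $C'$ is large. This proves that $\Prob(\mathcal E_b)\ge1/2$.

The function $F_b$ is nondecreasing, and $\E F_b(0)=0$ by symmetry. Let $0\le t\le s/\sqrt M$. On $\mathcal E_b$, the argument of the outer $\tanh$ lies in $[-K-1,K+1]$, and so do the arguments of at least $M/K$ inner ones. Hence $F_b'(t)\ge c\sqrt M/s$ on $\mathcal E_b$. Integrating in $t$ and using \eqref{eq:scales} proves \eqref{eq:power}.

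\medskip
(Step 3) This step is deterministic. Let $m\in\mathcal H^r(B)$, $\Delta=(m_0-m)(\cdot/L)$ and $D=\|\Delta\|_\infty$. Suppose that $D\ge\bar\psi$, and put $\ell=LD^{1/r}\ge(\log n)^{5+1/r}$. The interpolation inequality for H\"older norms gives
\[
\|D^j\Delta\|_\infty\le CD\ell^{-|j|}\qquad(|j|<r).
\]
Using this bound if $r>1$, and H\"older continuity if $r\le1$, we find a cube $Q^*\subset R_n$ of side $c\ell$ on which $\Delta\ge D/2$ or $\Delta\le-D/2$. We treat the first case; the second is symmetric.

Let $W$ be the window of those $b$ with $b+[-5T,5T]^d\subset Q^*$. Then
\begin{equation}\label{eq:W}
|W|\ge c(\ell/T)^d\ge cA\bar\psi^{d/r}/T^d .
\end{equation}
Let $x\in X_b$ with $b\in W$, and identify $\Delta$ with the vector of its values at the sites. By Lemma \ref{lem:design} and Taylor's theorem, $\|\Pi\Delta-\Delta\|_\infty$ is at most $C(\delta/L)^r$ if $r\le k+1$, and at most $CD(\delta/\ell)^{k+1}$ otherwise. Since $\delta\le h$ and $\|\varphi\|_1\le Ch^{-\gamma}$, replacing $\Pi\Delta$ by $\Delta$ changes $Z_x(\Delta)$ by at most $C(L^{-r}h^{r-\gamma}+D/\ell)$.

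Now expand $\Delta(x+t)$ about $x$, keeping the terms of order less than $r$. By Lemma \ref{lem:kernel}, $\varphi$ has integral $1$, bounded moments, and negligible tails outside $[-T,T]^d$. The same lemma gives $\int|t|^r|\varphi(t)|dt\le C(1+h^{r-\gamma})\log n$. Hence
\[
|Z_x(\Delta)-\Delta(x)|\le CD/\ell+CL^{-r}(1+h^{r-\gamma})\log n=o(D).
\]
It follows that $Z_x(\Delta)\ge\bar\psi/4$ for all $x\in X_b$ and $b\in W$.

\medskip
(Step 4) The variables $F_b(\bar\psi/4)$, $b\in\mathcal B$, are independent and bounded by $1$. By Hoeffding's inequality and \eqref{eq:power}, with probability at least $1-n^{-2}$, all windows $W$ satisfy
\[
\sum_{b\in W}F_b(\bar\psi/4)\ge c|W|\min\{1,\bar\psi\sqrt{T^dI}\}-\sqrt{2\lambda|W|}.
\]
Work on this event and on the events used in the proof of part (i). Let $m$ and $W$ be as in Step 3. We have $Y-m=y+\Delta$. Replacing $y$ by $y'$ and using monotonicity, we get
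\[
\sum_{b\in W}G_b^{\theta,h,s}(Y-m)\ge\sum_{b\in W}F_b(\bar\psi/4)-1.
\]
So $m\in\mathcal C_n$ would imply $|W|\min\{1,\bar\psi^2T^dI\}\le C\lambda$, with $C$ independent of $K_1$.

On the other hand, \eqref{eq:W} gives $|W|\ge c(\log n)^{3d+d/r}$, so $|W|/\lambda\to\infty$ by Lemma \ref{lem:entropy}. By \eqref{eq:W} and \eqref{eq:target},
\[
|W|\bar\psi^2T^dI\ge cAI\bar\psi^{2+d/r}\ge cK_1^{2+d/r}\lambda .
\]
For large $K_1$ this is a contradiction. Hence every $m\in\mathcal C_n\cap\mathcal H^r(B)$ satisfies $\|m-m_0\|_\infty<\bar\psi$.

On the same event $m_0\in\mathcal C_n\cap\mathcal H^r(B)$, so $\hat m$ belongs to this set as well. Off the event, $\|\hat m-m_0\|_\infty\le2B$, which adds only $O(n^{-1/2})$ to the root mean square risk. \qed

\subsection{Proof of Theorem \ref{thm:minimax}: upper bounds}
Simulate an independent copy $e^*$ of $e$, and replace $Y_i$ by $Y_i-e^*(S_i)$. The new error field is driven by a symmetric L\'evy random measure, for which $V$ is doubled. The two pairs used after \eqref{eq:adm} remain admissible. The proof of Theorem \ref{thm:band}(ii) with $\mathcal K=\{\theta\}$ gives the risk bound
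\[
C\min\{\psi_n+\tau_n,\ (\log n/A)^{r/(2r+d)}\}.
\]
By Jensen's inequality, averaging the estimator over $e^*$ does not increase its risk. This proves (i) and the upper bounds in (ii) and (iii). \qed

\subsection{Proof of Theorem \ref{thm:minimax}: lower bounds in (ii) and (iii)}
Write $h,u,\psi$ for $h_n,u_n,\psi_n$. Put $I=N_n/A=\rho h^{2\gamma}$ and $\ell=L\psi^{1/r}$. Then
\begin{equation}\label{eq:ell}
\psi^2\ell^dI=\log n,\qquad \ell\ge(\log n)^5 .
\end{equation}
The inequality follows from $\tau_n\le\psi$ in case (iii), and from $I\asymp1$ in case (ii). Step 1 reduces the problem to a likelihood bound. Steps 2--4 prove that bound.

\medskip
(Step 1) Choose $J=\lfloor L/\ell\rfloor^d\ge n^c$ disjoint cubes $Q_l\subset R_n$ of side $\ell$, with centers $x_l$. For a small constant $a\in(0,1)$, let
\[
f_l=a\psi\,\phi((\cdot-x_l)/\ell),\qquad m_l(z)=(\theta*f_l)(Lz).
\]
Since $\theta$ is integrable, $m_l\in\mathcal H^r(Ca)\subset\mathcal H^r(B)$. Since $\int\theta=1$ and $\theta$ decays exponentially, $\|\theta*f_l-f_l\|_\infty\le Ca\psi/\ell$. Hence $\|m_l-m_{l'}\|_\infty\ge a\psi\phi(0)/2$ for $l\ne l'$.

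We shall construct laws $\tilde P_0,\tilde P_1,\dots,\tilde P_J$ on a latent space, together with one measurable map that sends $\tilde P_l$ to the law of the data under the trend $m_l$, for every $l\ge1$. We shall also construct events $E_l$ with
\begin{equation}\label{eq:key}
\tilde P_l(E_l)\ge\frac34,\qquad \int_{E_l}\Big(\frac{d\tilde P_l}{d\tilde P_0}\Big)^2d\tilde P_0\le n^{Ca^2}.
\end{equation}
This suffices. For any estimator, the events $\Omega_l=\{\|\hat m-m_l\|_\infty<a\psi\phi(0)/4\}$ are disjoint, so $\tilde P_0(\Omega_l)\le1/J$ for some $l$. By the Cauchy--Schwarz inequality,
\[
\tilde P_l(\Omega_l)\le\frac14+(n^{Ca^2}/J)^{1/2}\le\frac12
\]
if $a$ is small. Hence $\mathfrak R_n\gtrsim\psi$.

Two cases are immediate. If $\sigma_0>0$, the trend $m_l$ amounts to adding the drift $f_l$ to the Gaussian part of $\Lambda$. By the Cameron--Martin formula, the second moment of the likelihood ratio is $\exp(\|f_l\|_2^2/\sigma_0^2)\le n^{Ca^2}$.

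If $\sigma_0=0$ and $V(u)\le u^2$, then $h\asymp1$ and $I\asymp\rho$. We regard $m_l$ as a shift of the $\varepsilon_i$. Given the sites, the second moment of the likelihood ratio is $\exp\{\sum_im_l(S_i/L)^2/\sigma_i^2\}$. The exponent has expectation at most $C\rho\|f_l\|_2^2\le Ca^2\log n$, so \eqref{eq:key} follows from Markov's inequality.

From now on, $\sigma_0=0$ and $V(u)>u^2$. Then $V(u)\asymp1/I$ and $u^2/V(u)\asymp h^d$.

\medskip
(Step 2) We split off jumps whose sizes have a smooth density. A monotone density is a mixture of uniform densities. So there is a measure $\pi$ on $\R\setminus\{0\}$ such that $\nu$ is the $\pi$-mixture over $t$ of the laws of $tU^0$, where $U^0$ is uniform on $[0,1]$. It satisfies
\[
V(u)\le\int\min\{t^2,u^2\}\pi(dt)\le3V(u).
\]
Choose $t_0>0$ so that $\{|t|>t_0\}$ contributes at least $V(u)/2$ to this integral. This set has finite $\pi$-measure.

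The probability density $q(x)=140x^3(1-x)^3$ on $[0,1]$ is at most $3$. By Poisson thinning,
\[
\Lambda=\sum_jt_jU_j\delta_{y_j}+\Lambda''.
\]
Here $(y_j,t_j)$ is a Poisson process on $R_n\times\{|t|>t_0\}$ with intensity $\frac13dy\,\pi(dt)$, the $U_j$ are i.i.d.\ with density $q$, and the remainder $\Lambda''$ includes the compensator. These three objects are independent.

The random measure $\Xi=\sum_j\min\{t_j^2,u^2\}\delta_{y_j}$ has mean $\bar Vdy$, where $\bar V\asymp V(u)$. Call a cube $Q\subset R_n$ \emph{good} if
\[
\frac{\bar V}2\int_Qp^2dy\le\int_Qp^2d\Xi\le2\bar V\int_Qp^2dy\qquad\text{for all }p\in\mathcal P_k .
\]
Let $p,p'$ be members of an $L^2(Q)$-orthonormal basis of $\mathcal P_k$. The summands of $\bar V^{-1}\int_Qpp'd\Xi$, and also its variance, are bounded by $Cu^2/(\bar V|Q|)\le Ch^d/|Q|$. Bernstein's inequality for Poisson integrals gives
\begin{equation}\label{eq:bad}
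\Prob(Q\text{ is not good})\le C\exp(-c|Q|/h^d).
\end{equation}

\medskip
(Step 3) Fix $l$ and write $f=f_l$. We approximate $f\,dy$ by a measure on the points $y_j$. By \eqref{eq:bad} and \eqref{eq:ell}, $Q_l$ is good with probability $1-o(1)$. If it is not good, set all the weights $w_j$ below to zero.

If it is good, start from $Q_l$ and repeatedly split a cube into its $2^d$ dyadic children whenever its side exceeds $h$ and all its children are good. This gives a partition $\mathcal Q$ of $Q_l$ into good cubes. A member of $\mathcal Q$ whose side $t_Q$ exceeds $h$ has a child that is not good. Summing \eqref{eq:bad} over the dyadic levels $t$, we get
\begin{equation}\label{eq:partition}
\E\Big[\sum_{Q\in\mathcal Q}|Q|\,t_Q^{2\gamma};\ Q_l\text{ good}\Big]\le\ell^d\Big(h^{2\gamma}+C\sum_{t>h}t^{2\gamma}e^{-c(t/h)^d}\Big)\le C\ell^dh^{2\gamma}.
\end{equation}

For $Q\in\mathcal Q$, let $p_Q\in\mathcal P_k$ solve $\int_Qp_Qp\,d\Xi=\int_Qfp\,dy$ for all $p\in\mathcal P_k$. Taking $p=p_Q$ and using the equivalence of norms on $\mathcal P_k$ shows that $\sup_Q|p_Q|\le Ca\psi/\bar V$. For $y_j\in Q$, put
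\[
w_j=\min\{t_j^2,u^2\}\,p_Q(y_j).
\]
Put $w_j=0$ for $y_j\notin Q_l$, and let $\alpha_j=w_j/t_j$. Since $\Xi(Q)\le2\bar V|Q|$, \eqref{eq:ell} yields
\begin{equation}\label{eq:alpha}
\sum_j\alpha_j^2\le\frac{Ca^2\psi^2\ell^d}{\bar V}\le Ca^2\log n,\qquad
\max_j\alpha_j^2\le\frac{Cu^2\psi^2}{\bar V^2}\le C\Big(\frac h\ell\Big)^d\log n .
\end{equation}
In particular, $\sum_j\alpha_j^4\le C(\log n)^2\ell^{-d}\to0$.

Let $\mu=f\,dy-\sum_jw_j\delta_{y_j}$. Its restriction to each $Q\in\mathcal Q$ annihilates $\mathcal P_k$, and $|\mu|(Q)\le Ca\psi|Q|$. Put $\alpha_i'=(\theta*\mu)(S_i)/\sigma_i$. The sites are independent of $\mu$ and have density at most $C/A$. Lemma \ref{lem:moments} and \eqref{eq:partition} therefore give
\begin{equation}\label{eq:alphaprime}
\E\Big[\sum_i\alpha_i'^2;\ Q_l\text{ good}\Big]\le C\rho\,a^2\psi^2\ell^dh^{2\gamma}=Ca^2\log n .
\end{equation}

\medskip
(Step 4) Let $\mathcal Z$ consist of the sites, $\Lambda''$ and the points $(y_j,t_j)$. The shifts $\alpha$ and $\alpha'$ are functions of $\mathcal Z$. Under the trend $m_l$,
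\[
Y_i=\sum_jt_j(U_j+\alpha_j)\theta(S_i-y_j)+\int\theta(S_i-y)\Lambda''(dy)+\sigma_i(\varepsilon_i+\alpha_i').
\]
So the data are a function of $(\mathcal Z,U+\alpha,\varepsilon+\alpha')$, and this function does not depend on $l$. Let $\tilde P_l$ be the law of this triple, and let $\tilde P_0$ be the law of $(\mathcal Z,U,\varepsilon)$.

Let $E_l$ be the event that $Q_l$ is good, that $\sum_i\alpha_i'^2\le Ka^2\log n$, and that for each $j$ the $j$th coordinate of the second component lies in $\alpha_j+\mathcal I_j$, where $\mathcal I_j=[2|\alpha_j|,1-2|\alpha_j|]$. We have $\Prob(U_j\notin\mathcal I_j\mid\mathcal Z)\le C\alpha_j^4$. By \eqref{eq:alpha} and \eqref{eq:alphaprime}, $\tilde P_l(E_l)\ge3/4$ for a large constant $K$.

Write $q_j=q(\cdot+\alpha_j)$. For $x\in\mathcal I_j$ and $x'$ between $x$ and $x+\alpha_j$, we have $x'(1-x')\asymp x(1-x)$. Hence $(q-q_j)^2/q_j\le C\alpha_j^2$ on $\mathcal I_j$. Also $\int_{\mathcal I_j}q_j\ge1-C\alpha_j^4$. Thus
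\[
\int_{\mathcal I_j}\frac{q^2}{q_j}=\int_{\mathcal I_j}\frac{(q-q_j)^2}{q_j}+2\int_{\mathcal I_j}q-\int_{\mathcal I_j}q_j\le1+C\alpha_j^2 .
\]
Given $\mathcal Z$, both laws are product measures. The conditional second moment of the likelihood ratio on $E_l$ is therefore at most $\exp(C\sum_j\alpha_j^2+\sum_i\alpha_i'^2)\le n^{Ca^2}$. This proves \eqref{eq:key}. \qed

\subsection{Proof of Theorem \ref{thm:minimax}(iv)}
The kernel is continuous and not identically zero. So $|\theta|\ge c$ on some closed cube $D_0$ contained in an open orthant. Let $Lz_0$ be the corner of $R_n$ in the opposite orthant. Then $D_1=Lz_0-D_0$ lies at distance at least $c$ from $R_n$.

Let $t=aL^{-r}$ with $a$ small, and let $\mathcal G=D_1\times\{t\le|x|\le2t\}$. The number $\mathcal N$ of jumps of $\Lambda$ with position and size in $\mathcal G$ is Poisson with mean $\vartheta\ge c$. Draw $(y^*,x^*)$ from the normalized restriction of $dy\,\nu(dx)$ to $\mathcal G$, and set
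\[
m^*(z)=x^*\theta(Lz-y^*).
\]
By Lemma \ref{lem:kernel}, $m^*\in\mathcal H^r(CtL^r)\subset\mathcal H^r(B)$. Moreover, $|m^*(z_0)|\ge ct$.

The data under this random trend are the data under the zero trend with one extra jump added in $\mathcal G$. By the Mecke formula, the extra jump changes the law of the jump process by the density $\mathcal N/\vartheta$. By the Paley--Zygmund inequality,
\[
\E\min\{1,\mathcal N/\vartheta\}\ge\frac12\Prob(\mathcal N\ge\vartheta/2)\ge\frac{\vartheta}{8(1+\vartheta)}\ge c .
\]
So the two error probabilities of any test between the zero trend and the random trend sum to at least $c$. Applying this to the test that thresholds $|\hat m(z_0)|$ gives $\mathfrak R_n\gtrsim t\asymp A^{-r/d}$. \qed

\subsection{Proof of Proposition \ref{prop:linear}}
Let $f=aA^{-r/(2r+d)}\phi(\cdot/\ell)$ with $\ell=LA^{-1/(2r+d)}$, and let $m=(\theta*f)(L\,\cdot)$. As in Step 1 of the lower bound, $\pm m\in\mathcal H^r(B)$ for small $a$, and $m(0)\asymp A^{-r/(2r+d)}$. Also $\|f\|_2\lesssim1$.

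Put $\varkappa=\|\sum_ib_i\theta(S_i-\cdot)\|_2$. Given the sites, the variance of $\hat m(0)$ is at least $v\varkappa^2$, and $|\sum_ib_im(S_i/L)|\le\varkappa\|f\|_2$. The average of the conditional risks at $m$ and $-m$ is therefore at least
\[
v\varkappa^2+(m(0)-\varkappa\|f\|_2)_+^2\ge\frac{v\,m(0)^2}{v+\|f\|_2^2}. \qed
\]

\section{Auxiliary lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:kernel}
Let $\theta\in\mathcal K^*$ have order $\gamma$. Then $|\theta(t)|\le Ce^{-c|t|}$, and every derivative of $\theta$ is bounded outside any neighborhood of the origin. Uniformly in $\theta\in\mathcal K^*$ and $0<h\le1$,
\[
|\varphi_{\theta,h}(t)|\le C(h+|t|)^{-d-\gamma}e^{-c|t|},\qquad\int\varphi_{\theta,h}=1,\qquad\Big|\int t^j\varphi_{\theta,h}(t)dt\Big|\le C_j .
\]
\end{lemma}

\begin{proof}
We use the following fact (Stein, 1993, Chapter VI, Section 4, Proposition 1). Suppose that $|D^j\mathfrak a(\omega)|\le C_j(1+|\omega|)^{\mathfrak m-|j|}$ for all $j$. Then $\F^{-1}\mathfrak a$ is smooth away from the origin, and $|D^j\F^{-1}\mathfrak a(t)|\le C|t|^{-d-\mathfrak m-|j|-N}$ for every $N\ge0$ with $d+\mathfrak m+|j|+N>0$.

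Let $|\omega'|\le c_0/2$. By Cauchy's estimates, $\omega\mapsto1/\F\theta(-\omega-\mathrm i\omega')$ satisfies the hypothesis with $\mathfrak m=\gamma$. The function $\omega\mapsto\F\phi(h(\omega+\mathrm i\omega'))$ satisfies it with $\mathfrak m=0$, uniformly in $h\le1$. The inverse transform of their product is thus $O(|t|^{-d-\gamma})$. It is also $O(h^{-d-\gamma})$, by integrating the absolute value of the product. By a shift of contour, this inverse transform equals $e^{t\cdot\omega'}\varphi_{\theta,h}(t)$. Choosing $\omega'=c_0t/(2|t|)$ gives the pointwise bound.

The moments of $\varphi_{\theta,h}$ are, up to unimodular factors, derivatives of $\F\varphi_{\theta,h}$ at zero, and these are bounded. The decay of $\theta$ follows from the same shift of contour, since $\gamma>d$. The bound on its derivatives follows from the quoted fact with $\mathfrak m=-\gamma$.
\end{proof}

\begin{lemma}\label{lem:moments}
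Let $\mu$ be a finite signed measure on a finite union of disjoint cubes $Q$ with sides $t_Q$. Suppose that $\int_Qp\,d\mu=0$ for each $Q$ and all $p\in\mathcal P_k$. Then
\[
\|\theta*\mu\|_2^2\le C\sum_Q|\mu|(Q)^2\,t_Q^{2\gamma-d}.
\]
The same bound holds with $\theta(-\,\cdot)$ in place of $\theta$.
\end{lemma}

\begin{proof}
Let $\|f\|_2=1$ and $w=\theta(-\,\cdot)*f$. Let $|w|_{\gamma,Q}$ be the $L^2$-Sobolev seminorm of order $\gamma$ on $Q$, in the Slobodeckij sense if $\gamma$ is not an integer. Since $|\F\theta|\le C_0(1+|\omega|)^{-\gamma}$,
\[
\sum_Q|w|_{\gamma,Q}^2\le|w|_{\gamma,\R^d}^2\le C .
\]
The Bramble--Hilbert lemma (see Dupont and Scott, 1980, for fractional orders), Sobolev's embedding and scaling give
\[
\inf_{p\in\mathcal P_k}\sup_Q|w-p|\le Ct_Q^{\gamma-d/2}|w|_{\gamma,Q}.
\]
Hence $|\int f\cdot(\theta*\mu)|=|\int w\,d\mu|\le C\sum_Q|\mu|(Q)\,t_Q^{\gamma-d/2}|w|_{\gamma,Q}$. Now apply the Cauchy--Schwarz inequality.
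\end{proof}

\begin{lemma}\label{lem:design}
Under Assumption \ref{as:design}, there is an event $\mathcal D_n$, determined by the sites and with negligible complement, on which the following holds for every $\delta$-cube $Q$. The cube contains at most $C\rho\delta^d$ sites, and for $x\in Q$,
\[
(\Pi y)(x)=\sum_{S_i\in Q}\Pi_i(x)y_i,\qquad |\Pi_i(x)|\le\frac{C}{\rho\delta^d}.
\]
Moreover, $\Pi$ reproduces $\mathcal P_k$ on $Q$.
\end{lemma}

\begin{proof}
Let $\mathbf p$ be the vector of an $L^2(Q)$-orthonormal basis of $\mathcal P_k$, so that $|\mathbf p|^2\le C\delta^{-d}$ on $Q$. The matrix $\Gamma_Q=\rho^{-1}\sum_{S_i\in Q}\mathbf p(S_i)\mathbf p(S_i)^\top$ has an expectation whose eigenvalues lie between $\inf g$ and $\sup g$. The summands and the variances of its entries are $O(1/(\rho\delta^d))=O(1/T)$.

By Bernstein's inequality, with probability at least $1-Ce^{-cT}$, the eigenvalues of $\Gamma_Q$ lie in $[c,C]$. The upper bound, applied to constant polynomials, bounds the number of sites in $Q$. The lower bound controls $\Pi_i(x)=\rho^{-1}\mathbf p(x)^\top\Gamma_Q^{-1}\mathbf p(S_i)$. A union bound over at most $n$ cubes completes the proof.
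\end{proof}

\begin{lemma}\label{lem:entropy}
For every $\mathcal K\subset\mathcal K^*$, we have $H_n\le C(\log n)^{d+2}$.
\end{lemma}

\begin{proof}
The frequencies $|\omega|>Cn^{\bar\gamma+7}$ contribute at most $n^{-\bar\gamma-7}$ to $\mathrm d$, if $C$ is large. Cover the remaining ball by $O(\log n)$ cubes, each of side $c(1+|\omega_0|)$, where $\omega_0$ is its center. For small $c$, the function $1/\F\theta$ is holomorphic and bounded by $C(1+|\omega_0|)^{\bar\gamma}$ on the concentric polydisc whose radius is twice this side.

Its Taylor series therefore converges geometrically on the cube. The $O((\log n)^d)$ coefficients of degree $O(\log n)$, each specified to $O(\log n)$ bits, determine it within $n^{-\bar\gamma-7}/2$. Thus $\mathcal K$ splits into $\exp\{C(\log n)^{d+2}\}$ classes of diameter at most $n^{-\bar\gamma-7}$. Choose one kernel from each class.
\end{proof}

\section*{References}
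{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item A\"it-Sahalia, Y. and Jacod, J. (2008). Fisher's information for discretely sampled L\'evy processes. \emph{Econometrica} 76, 727--761.
\item Bismut, J.-M. (1983). Calcul des variations stochastique et processus de sauts. \emph{Z. Wahrsch. Verw. Gebiete} 63, 147--235.
\item Bolin, D. (2014). Spatial Mat\'ern fields driven by non-Gaussian noise. \emph{Scand. J. Stat.} 41, 557--579.
\item Brockwell, P. J. and Matsuda, Y. (2017). Continuous auto-regressive moving average random fields on $\R^n$. \emph{J. R. Stat. Soc. B} 79, 833--857.
\item Brockwell, P. J. and Schlemm, E. (2013). Parametric estimation of the driving L\'evy process of multivariate CARMA processes from discrete observations. \emph{J. Multivariate Anal.} 115, 217--251.
\item Cl\'ement, E. and Gloter, A. (2015). Local asymptotic mixed normality property for discretely observed stochastic differential equations driven by stable L\'evy processes. \emph{Stochastic Process. Appl.} 125, 2316--2352.
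\item Compton, S. and Valiant, G. (2025). Attainability of two-point testing rates for finite-sample location estimation. arXiv:2502.05730.
\item Davies, P. L. and Kovac, A. (2001). Local extremes, runs, strings and multiresolution. \emph{Ann. Statist.} 29, 1--65.
\item D\"umbgen, L. and Johns, R. B. (2004). Confidence bands for isotonic median curves using sign tests. \emph{J. Comput. Graph. Statist.} 13, 519--533.
\item Dupont, T. and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. \emph{Math. Comp.} 34, 441--463.
\item Hall, P. and Hart, J. D. (1990). Nonparametric regression with long-range dependence. \emph{Stochastic Process. Appl.} 36, 339--351.
\item Johnstone, I. M. and Silverman, B. W. (1997). Wavelet threshold estimators for data with correlated noise. \emph{J. R. Stat. Soc. B} 59, 319--351.
\item Konev, V. and Pergamenshchikov, S. (2012). Efficient robust nonparametric estimation in a semimartingale regression model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 48, 1217--1244.
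\item Kurisu, D. and Matsuda, Y. (2024a). Local polynomial trend regression for spatial data on $\R^d$. \emph{Bernoulli} 30, 2770--2794.
\item Kurisu, D. and Matsuda, Y. (2024b). Series ridge regression for spatial data on $\R^d$. arXiv:2402.02773.
\item Lahiri, S. N. (1996). On inconsistency of estimators based on spatial data under infill asymptotics. \emph{Sankhy\=a A} 58, 403--417.
\item Lahiri, S. N. (2003). Central limit theorems for weighted sums of a spatial process under a class of stochastic and fixed designs. \emph{Sankhy\=a} 65, 356--388.
\item Lahiri, S. N. and Zhu, J. (2006). Resampling methods for spatial regression models under a class of stochastic designs. \emph{Ann. Statist.} 34, 1774--1813.
\item Masuda, H. (2010). Approximate self-weighted LAD estimation of discretely observed ergodic Ornstein--Uhlenbeck processes. \emph{Electron. J. Stat.} 4, 525--565.
\item Rajput, B. S. and Rosi\'nski, J. (1989). Spectral representations of infinitely divisible processes. \emph{Probab. Theory Related Fields} 82, 451--487.
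\item Stein, E. M. (1993). \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press.
\item Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. \emph{Ann. Statist.} 10, 1040--1053.
\item Unser, M. and Tafti, P. D. (2014). \emph{An Introduction to Sparse Stochastic Processes}. Cambridge University Press.
\end{list}}

\end{document}
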